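\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\DeclareMathOperator\tr{Tr}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\Pf{Pf}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\dist{dist}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Weyl's law and the commutative limit\\ of fuzzy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A converse to the approximation of manifolds by finite real spectral triples is proved. Suppose that a sequence of fuzzy spaces has Lipschitz coordinate matrices and that its Dirac spectra obey Weyl's law with some real exponent $n$. Then $n$ is an integer, the commutative limit is an $n$-dimensional rectifiable set and the limit of the Dirac operators is elliptic on this set. If the analogue of the spin connection is also bounded, then $n$ is even, the set is a closed $C^{1,1}$ symplectic manifold and the operator is of Dirac type. No limiting space is assumed in advance. The proof gives a version of Connes' reconstruction theorem that uses no smoothness axioms.
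\end{abstract}

\section{Introduction}

A fuzzy space is a real spectral triple whose algebra is a full matrix algebra and whose Hilbert space consists of matrix-valued spinors \cite{Barrett}. Suitable sequences of fuzzy spaces behave like Riemannian manifolds with a short-distance cut-off. For the fuzzy torus, Barrett and Gaunt \cite{BG} found a Dirac operator whose eigenvalues are $q$-deformations of those of a flat torus, and gave a heuristic account of its commutative limit.

In such examples the manifold comes first and the matrices are built from it. The intended application, an integral over Dirac operators as a model of quantum gravity, runs in the other direction. Only the matrices are given. The presence of a manifold, and its dimension, are inferred from the eigenvalues, principally by comparison with Weyl's law $|\lambda_j|\sim j^{1/n}$ \cite{BarrettGlaser,BDG}. This paper gives conditions on the matrices alone under which the inference is valid, and determines what kind of space results.

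\paragraph{Fuzzy spaces} The Dirac operators considered here act in $\C^p\otimes M_N(\C)$ and have the form
\begin{equation}\label{eq:intro}
D_N=\frac1{i\hbar}\sum_{a=1}^d\gamma^a\otimes[X_a,\cdot\,]+A .
\end{equation}
As $N\to\infty$ the parameter $\hbar$ tends to zero, while the Hermitian matrices $X_a$ and the operator $A$ stay bounded. For the fuzzy sphere $A$ is a constant, and for the fuzzy torus it is a sum of anticommutators. The coordinates $X_a$ are called Lipschitz if $\|[D_N,X_a]\|$ stays bounded, which is the same as $\|[X_a,X_b]\|=O(\hbar)$.

\paragraph{Reconstruction} Connes' theorem \cite{Connes} recovers a smooth manifold from a commutative spectral triple. It assumes a Weyl bound with an integer exponent, the first-order condition, orientability, regularity, finiteness and absolute continuity. The Weyl bound and the first-order condition pass to limits of finite spectral triples. The other axioms are not available for such limits. In particular, regularity is an infinite list of bounds on iterated commutators. What is needed is a reconstruction theorem that starts from the first two axioms only.

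\paragraph{The results} Theorem \ref{thm:comm} is a theorem of this kind. For any commutative spectral triple with the first-order condition and a Weyl bound of real exponent $n$, the symbol of the Dirac operator has rank at most $n$. The set where the rank is $n$ is rectifiable, which means that it is covered almost everywhere by countably many $C^1$ manifolds. On this set the spinors have finite dimension, divisible by $2^{\lfloor n/2\rfloor}$, and the operator is elliptic. With orientability, this set carries the whole Hilbert space.

The main results concern the operators \eqref{eq:intro} with Lipschitz coordinates. Theorem \ref{thm:fuzzy} states that if Weyl's law holds, up to constants, over the whole spectrum, then its exponent $n$ is an integer and the limiting distribution of the coordinates lies on an $n$-dimensional rectifiable set of finite volume. The reason is that the two ends of the spectrum describe the same space. The low eigenvalues bound its dimension from above. The high eigenvalues measure the distances between pairs of its points and bound its dimension from below. A first-order operator can satisfy both bounds only on a rectifiable set.

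Theorem \ref{thm:manifold} adds one inequality, which says that the commutator of two of the derivations in \eqref{eq:intro} is controlled by the derivations themselves. This is the analogue of a bound on the spin connection. The limit is then a closed $C^{1,1}$ symplectic manifold with a Riemannian metric, and the symbol of the limiting operator is its Clifford multiplication.

Convergence of Dirac operators on matrix algebras has been studied by Latr\'emoli\`ere for tori \cite{Lat1,Lat2} and by Rieffel for coadjoint orbits \cite{Rieffel}. There the limit is specified in advance. The same is true of the matrix regularisations in \cite{AHH}, while \cite{IMM} extracts geometry from matrices on the assumption that the limit is a smooth manifold. An index construction in \cite{BD} attaches surfaces to three matrices, but does not concern the limit of the spectral triple. The formula for the limiting metric is familiar from semiclassical arguments in matrix models \cite{Steinacker1}, and the interpretation of the high eigenvalues as distances is the one given by Steinacker's string states \cite{Steinacker2}.

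The main analytic input is a theorem of De Philippis and Rindler \cite{DPR}. Its use here follows the pattern of its applications to metric measure spaces \cite{DPMR} and to measures satisfying differential constraints \cite{ADHR}. Lemma \ref{lem:volume} plays the part that Voiculescu's bound on spectral multiplicity \cite{Voiculescu} plays in Connes' proof.

The convergence obtained is that of the eigenvalues, the coordinates and the matrix trace. Convergence of the Connes distances on the matrix algebras is not asserted, and the limiting Hilbert space can have a further part that the trace does not detect. Example \ref{ex:point} shows that these restrictions are necessary. It is not decided here whether odd $n$ can occur when the connection is unbounded.

\paragraph{Summary} Section \ref{sec:rect} lists the results that are used without proof. Section \ref{sec:comm} treats commutative spectral triples. The hypotheses on fuzzy spaces are set out, with examples, in Section \ref{sec:fuzzy}. The commutative limit is constructed in Section \ref{sec:limit} and is shown to be a manifold in Section \ref{sec:manifold}. Throughout, $C$ denotes a positive constant that may change from line to line.

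\section{Rectifiable sets}\label{sec:rect}

For real $n>0$, let $\sigma_n$ be the $n$-dimensional Hausdorff measure on $\R^d$. For integer $n$ it is normalised to agree with Lebesgue measure on $n$-planes, and a set is called \emph{$n$-rectifiable} if it is covered, up to a $\sigma_n$-null set, by countably many $C^1$ submanifolds of dimension $n$. Lipschitz graphs are examples. A rectifiable set has a tangent plane almost everywhere, and the tangent planes of two such sets agree almost everywhere on their intersection.

For a finite measure $m$ on $\R^d$, the upper density and the correlation function are
\begin{equation}
m^*(z)=\limsup_{\rho\to0}\frac{m(B(z,\rho))}{\rho^n},\qquad
I_m(\rho)=(m\times m)\{(y,z):|y-z|<\rho\}.
\end{equation}
The following four results will be used.

\begin{itemize}
\item[(R1)] The set where $m^*>0$ is $\sigma$-finite for $\sigma_n$, and the set where $m^*=\infty$ is $\sigma_n$-null \cite[Theorem 6.9]{Mattila}.
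\item[(R2)] (Besicovitch--Federer.) For integer $n$, a Borel set of finite $\sigma_n$ measure is the union of an $n$-rectifiable set and a Borel set whose orthogonal projection to almost every $n$-plane is null \cite[Theorems 15.6 and 18.1]{Mattila}.
\item[(R3)] (De Philippis--Rindler.) Let $m$ be a finite measure on $\R^r$ and let $t_1,\ldots,t_r$ be $m$-integrable vector fields such that each distribution $\dv(t_jm)$ is a finite measure. Then the restriction of $m$ to the set where $t_1,\ldots,t_r$ are linearly independent is absolutely continuous with respect to Lebesgue measure \cite[Corollary 1.12]{DPR}.
\item[(R4)] (Adams--Lax--Phillips.) If every non-trivial real linear combination of $n$ Hermitian $l\times l$ matrices is invertible, then $2^{\lfloor n/2\rfloor}$ divides $l$ \cite{ALP}.
\end{itemize}

\section{Commutative spectral triples}\label{sec:comm}

\begin{definition}\label{def:comm}
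A \emph{commutative triple} consists of a non-zero Hilbert space $\cH$, a self-adjoint operator $D$ with compact resolvent, and commuting bounded self-adjoint operators $x_1,\ldots,x_d$ that preserve $\dom D$. The operators $s_a=i[D,x_a]$ are required to be bounded and to commute with every $x_b$. The triple satisfies the \emph{Weyl bound} with exponent $n>0$ if the number $\cN(\Lambda)$ of eigenvalues of $D$ in $[-\Lambda,\Lambda]$, counted with multiplicity, obeys
\begin{equation}\label{eq:weyl}
\cN(\Lambda)\le C\Lambda^n\quad\text{for all }\Lambda\ge1 .
\end{equation}
\end{definition}

The requirement $[s_a,x_b]=0$ is the first-order condition. For the rest of this section a commutative triple satisfying \eqref{eq:weyl} is fixed, together with an orthonormal basis $e_j$ of eigenvectors of $D$.

\subsection{The symbol}

The spectral theorem gives a direct integral
\begin{equation}
\cH=\int^\oplus\cH_z\,\dd\mu(z),\qquad \cH_z\ne0,
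\end{equation}
over a compact subset of $\R^d$, in which $x_a$ is multiplication by $z_a$. The vectors $e_j(z)$ span a dense subspace of almost every $\cH_z$. By Fubini's theorem, a sum $\sum t_je_j$ with independent, uniformly distributed and rapidly decreasing coefficients is almost surely non-zero in almost every fibre. So there is a unit vector $\psi_0\in\dom D$ whose spectral measure is equivalent to $\mu$. From now on $\mu$ is this spectral measure, so that $|\psi_0(z)|=1$.

The first-order condition implies that $s_a$ acts in each fibre. The \emph{symbol} of $D$ is the self-adjoint operator
\begin{equation}
s(z,\xi)=\sum_a\xi_as_a(z),\qquad \xi\in\R^d,
\end{equation}
and there is an $L\ge1$ with $\|s(z,\xi)\|\le L|\xi|$. Writing $s(\dd f)=\sum_a\partial_af(x)s_a$, one has
\begin{equation}\label{eq:leibniz}
D(f\psi)=fD\psi-i\,s(\dd f)\psi,\qquad \psi\in\dom D .
\end{equation}
This is immediate for polynomials $f$, and extends to $C^1$ functions because $D$ is closed.

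\begin{definition}
The \emph{tangent space} $T_z\subset\R^d$ is the orthogonal complement of $\{\xi: s(z,\xi)=0\}$. The \emph{regular set} is $\Sigma=\{z:\dim T_z\ge n\}$.
\end{definition}

\subsection{Counting eigenvalues}

The first lemma is a form of Dirichlet bracketing. Its point is that the boxes can be made very thin in the directions transverse to $T_z$ at no cost in energy.

\begin{lemma}\label{lem:count}
There is a constant $C_1$ with the following property. Let $E$ be a Borel set on which $\dim T_z\le r$, for an integer $r\le d$. Suppose that $I_{\mu|E}(\rho)\le K\rho^n$ for all sufficiently small $\rho$. Then
\begin{equation}
\mu(E)^2\le C_1K\epsilon^{n-r}\quad\text{for every }0<\epsilon\le1 .
\end{equation}
\end{lemma}

\begin{proof}
The constants in this proof depend only on $d$, $n$, $L$ and the constant in \eqref{eq:weyl}. Since the Grassmannian is compact, $E$ splits into finitely many Borel sets $E_l$, each with an $r$-plane $W_l$ such that
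\begin{equation}
\|s(z,\xi)\|\le\epsilon|\xi|\quad\text{for }z\in E_l,\ \xi\perp W_l .
\end{equation}
By inner regularity it suffices to treat the case where the $E_l$ are compact and $\mu(E)>0$.

For each $l$, take a rectangular lattice with spacing $\rho$ along $W_l$ and spacing $\epsilon\rho$ across it. Take a smooth partition of unity $\sum\chi_j^2=1$ formed from the translates of one product function, each $\chi_j$ being supported in an open box $Q_j$ whose sides are twice the spacings. Retain only the boxes that meet $E_l$. For small $\rho$, boxes belonging to different values of $l$ are disjoint, and the part of their union outside $E$ has measure at most $\epsilon^2\mu(E)$. The retained boxes fall into $2^d$ families, each consisting of disjoint boxes.

On $E$ one has $\|s(z,\dd\chi_j)\|\le C/\rho$, and elsewhere $\|s(z,\dd\chi_j)\|\le C/(\epsilon\rho)$. Therefore \eqref{eq:leibniz} gives, for small $\rho$,
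\begin{equation}
\sum_j\|D\chi_j\psi_0\|^2\le2\|D\psi_0\|^2+C\rho^{-2}\mu(E)\le C_2\rho^{-2}\mu(E).
\end{equation}
Put $w_j=\int_E\chi_j^2\,\dd\mu$, so that $\sum w_j=\mu(E)$. Call $j$ good if $w_j>0$ and $\|D\chi_j\psi_0\|^2\le2C_2\rho^{-2}w_j$. The good indices have total weight at least $\mu(E)/2$. Within one family the vectors $\chi_j\psi_0$ are orthogonal, and by \eqref{eq:leibniz} so are the vectors $D\chi_j\psi_0$. Also $\|\chi_j\psi_0\|^2\ge w_j$. By the min-max principle, the number of good indices is at most
\begin{equation}\label{eq:good}
2^d\,\cN\bigl(\sqrt{2C_2}/\rho\bigr)\le C\rho^{-n}.
\end{equation}

Each box is a disjoint union of at most $C\epsilon^{-r}$ sets of diameter less than $\epsilon\rho$. Applying the Cauchy--Schwarz inequality to these pieces gives
\begin{equation}\label{eq:squares}
\sum_jw_j^2\le\sum_j\mu(E\cap Q_j)^2\le C\epsilon^{-r}I_{\mu|E}(\epsilon\rho)\le CK\epsilon^{n-r}\rho^n .
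\end{equation}
By the same inequality, $\mu(E)^2/4$ is at most the product of \eqref{eq:good} and \eqref{eq:squares}.
\end{proof}

\subsection{Rectifiability}

\begin{lemma}\label{lem:null}
Let $\Phi\colon\R^d\to\R^r$ be a $C^1$ map and let $Y\subset\R^r$ be a Borel set of Lebesgue measure zero. Then $\dd\Phi_z(T_z)\ne\R^r$ for $\mu$-almost every $z\in\Phi^{-1}(Y)$.
\end{lemma}

\begin{proof}
Let $m$ be the image of $\mu$ under $\Phi$. For each pair $e,e'$ of basis eigenvectors, define an $m$-integrable function $t\colon\R^r\to\C^r$ by
\begin{equation}
\int f\,t_j\,\dd m=\langle e,f(\Phi(x))\,s(\dd\Phi_j)\,e'\rangle .
\end{equation}
For smooth $f$, equation \eqref{eq:leibniz} shows that
\begin{equation}
\sum_j\int\partial_jf\,t_j\,\dd m
=i\langle De,f(\Phi(x))e'\rangle-i\langle e,f(\Phi(x))De'\rangle,
\end{equation}
which is bounded by a multiple of $\sup|f|$. So the real and imaginary parts of $t$ are vector fields to which (R3) applies. There are countably many of these fields. Hence at $m$-almost every $y\in Y$ they fail to span $\R^r$, and there is a unit vector $\zeta(y)$, depending measurably on $y$, that is orthogonal to all of them. It follows that every matrix element of the operator
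\begin{equation}
1_Y(\Phi(x))\sum_j\zeta_j(\Phi(x))\,s(\dd\Phi_j)
\end{equation}
vanishes. This says that $\zeta(\Phi(z))$ is orthogonal to $\dd\Phi_z(T_z)$ for almost every $z\in\Phi^{-1}(Y)$.
\end{proof}

\begin{lemma}\label{lem:rect}
The inequality $\dim T_z\le n$ holds almost everywhere. If $\mu(\Sigma)>0$ then $n$ is an integer and, after removing a $\mu$-null set, $\Sigma$ is $n$-rectifiable, its tangent planes are the $T_z$, and $\mu$ is equivalent to $\sigma_n$ on $\Sigma$.
\end{lemma}

\begin{proof}
Let $E$ be the set of $z$ with $\mu(B(z,\rho))\le K\rho^n$ for all $\rho<\rho_0$. Lemma \ref{lem:count}, with $r=d$ and $\epsilon=1$, gives $\mu(E)^2\le C_1K$. Letting $\rho_0\to0$ and then $K\to0$ shows that $\mu^*>0$ almost everywhere. By (R1), $\mu$ is carried by a Borel set $S$ that is $\sigma$-finite for $\sigma_n$.

If $r>n$ is an integer, the projection of $S$ to any coordinate $r$-plane is null. Any subspace of dimension at least $r$ projects onto one of these planes, so Lemma \ref{lem:null} gives $\dim T_z<r$ almost everywhere. This proves the first statement, and that $n$ is an integer if $\mu(\Sigma)>0$.

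The projections of a $\sigma_n$-null set to the coordinate $n$-planes are null. So the same argument shows that $\mu|\Sigma$ is absolutely continuous with respect to $\sigma_n$. Removing the complement of $S$, and the set where the density of $\mu$ vanishes, makes the two measures equivalent on $\Sigma$.

Now split $\Sigma$ into sets of finite $\sigma_n$ measure and let $G$ be the second set in the decomposition (R2) of one of them. By Fubini's theorem, almost every orthogonal projection $\pi$ of rank $n$ is injective on $T_z$ for almost every $z\in G$. Choose such a $\pi$ for which $\pi(G)$ is null. Lemma \ref{lem:null} gives $\mu(G)=0$, and so $\Sigma$ is rectifiable.

Finally, a $C^1$ submanifold is locally the common zero set of $d-n$ functions $f$ of class $C^1$ with independent differentials. Lemma \ref{lem:null}, with $\Phi=f$ and $Y=\{0\}$, shows that $\dd f$ annihilates $T_z$ almost everywhere on it. Thus $T_z$ is contained in the tangent plane of $\Sigma$, and the dimensions agree.
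\end{proof}

\subsection{The volume}

One half of Weyl's asymptotic formula holds with no regularity at all. The proof is the standard coherent-state argument, with Lebesgue's differentiation theorem in place of continuity of the coefficients.

\begin{lemma}\label{lem:volume}
If $\mu(\Sigma)>0$ then
\begin{equation}\label{eq:volume}
\liminf_{\Lambda\to\infty}\frac{\cN(\Lambda)}{\Lambda^n}\ge
\frac1{(2\pi)^n}\int_\Sigma\int_{T_z}\tr 1_{(-1,1)}\bigl(s(z,\xi)\bigr)\,\dd\xi\,\dd\sigma_n(z).
\end{equation}
\end{lemma}

\begin{proof}
Up to a null set, $\Sigma$ is a countable disjoint union of Borel sets $E$, on each of which $\dim\cH_z$ is constant and some orthogonal projection $\pi\colon\R^d\to\R^n$ is bi-Lipschitz. For each $E$, choose vectors $u_j\in\cH$ that vanish off $E$, such that the $u_j(z)$ form an orthogonal basis of $\cH_z$ and the image of $|u_j|^2\mu$ under $\pi$ is Lebesgue measure on $\pi E$. The maps $f\mapsto f(\pi x)u_j$ are isometries $L^2(\pi E)\to\cH$. Their ranges, for all $E$ and $j$, are mutually orthogonal.

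Put $h=1/\Lambda$ and $\ell=h^{1/2}$. Fix a real $g\in C_c^\infty(\R^n)$ of unit $L^2$ norm. The functions
\begin{equation}
g_{y,\xi}(y')=\ell^{-n/2}g\bigl((y'-y)/\ell\bigr)e^{i\xi\cdot y'/h}
\end{equation}
resolve the identity on $L^2(\R^n)$ with the measure $\dd y\,\dd\xi/(2\pi h)^n$. So for any continuous $\varphi$ with $0\le\varphi\le1_{(-1,1)}$,
\begin{equation}\label{eq:coherent}
h^n\cN(\Lambda)\ge\frac1{(2\pi)^n}\sum_{E,j}\int_{\pi E}\int_{\R^n}
\bigl\langle g_{y,\xi}(\pi x)u_j,\,\varphi(hD)\,g_{y,\xi}(\pi x)u_j\bigr\rangle\,\dd\xi\,\dd y .
\end{equation}
It will be shown that for almost every $y=\pi z$, $z\in E$, and every $\xi$, the integrand tends to
\begin{equation}\label{eq:pointwise}
|u_j(z)|^{-2}\bigl\langle u_j(z),\varphi\bigl(s(z,\pi^*\xi)\bigr)u_j(z)\bigr\rangle
\end{equation}
as $h\to0$. The lemma then follows from Fatou's lemma, by summing over $j$ and letting $\varphi$ increase to $1_{(-1,1)}$. The Jacobians of $\pi|T_z$ in the two variables cancel.

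Let $\mathcal Q$ be the linear span of the vectors $e_k$, $s_ae_k$ and $u_j$. Almost every $z\in E$ has the following properties. The $e_k(z)$ span a dense subspace of $\cH_z$. The density $\mu^*(z)$ is finite, by (R1). The point $\pi z$ is a density point of $\pi E$. Finally, $z$ is a Lebesgue point, for $\mu$, of $\langle\eta(\cdot),\eta'(\cdot)\rangle$ for all $\eta,\eta'\in\mathcal Q$.

Fix such a $z$. Choose a real $G\in C_c^\infty(\R^d)$ that equals $g\circ\pi$ on a cone $\{|w|\le C|\pi w|\}$ containing all differences of points of $E$, and define
\begin{equation}
\Psi\eta=\ell^{-n/2}G\bigl((x-z)/\ell\bigr)e^{i\xi\cdot\pi x/h}\,\eta .
\end{equation}
Then $\Psi u_j=g_{y,\xi}(\pi x)u_j$, and the norm of this vector tends to $1$. The numbers $\omega_\ell=\ell^{-n}\int G((z'-z)/\ell)^2\,\dd\mu(z')$ are bounded, and
\begin{equation}\label{eq:inner}
\langle\Psi\eta,\Psi\eta'\rangle=\omega_\ell\,\langle\eta(z),\eta'(z)\rangle+o(1),\qquad\eta,\eta'\in\mathcal Q .
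\end{equation}
Taking $\eta=\eta'=u_j$ shows that $\omega_\ell\to|u_j(z)|^{-2}$. If $\psi$ is a finite combination of the $e_k$, then \eqref{eq:leibniz} gives
\begin{equation}\label{eq:quasimode}
hD\,\Psi\psi=\Psi\,s(\pi^*\xi)\psi+O(h/\ell).
\end{equation}
For non-real $\lambda$, choose $\psi$ so that $\psi(z)$ is close to $(s(z,\pi^*\xi)-\lambda)^{-1}u_j(z)$. By \eqref{eq:inner} and \eqref{eq:quasimode}, $(hD-\lambda)\Psi\psi$ is close to $\Psi u_j$ for small $h$. So $\langle\Psi u_j,(hD-\lambda)^{-1}\Psi u_j\rangle$ is close to $\langle\Psi u_j,\Psi\psi\rangle$, whose limit is given by \eqref{eq:inner}. This proves convergence to \eqref{eq:pointwise} with $\varphi(t)$ replaced by $(t-\lambda)^{-1}$. These functions span a dense subspace of $C_0(\R)$, so the claim follows.
\end{proof}

These lemmas combine to give the reconstruction theorem.

\begin{theorem}\label{thm:comm}
Let a commutative triple satisfy the Weyl bound with a real exponent $n>0$.
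\begin{enumerate}
\item Any finite measure $m\ll\mu$ with $I_m(\rho)=O(\rho^n)$ is carried by $\Sigma$.
\item If $\mu(\Sigma)>0$ then $n$ is an integer. After removing a null set, $\Sigma$ is $n$-rectifiable with tangent planes $T_z$, the measure $\sigma_n(\Sigma)$ is finite, and $\mu$ is equivalent to $\sigma_n$ on $\Sigma$.
\item For almost every $z\in\Sigma$, the dimension of $\cH_z$ is finite and divisible by $2^{\lfloor n/2\rfloor}$, and $s(z,\xi)$ is invertible for every non-zero $\xi\in T_z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $r<n$ be an integer with $0\le r\le d$, and let $E$ be the set where $\dim T_z\le r$ and $\dd m/\dd\mu\ge\kappa>0$. Then $\mu|E\le m/\kappa$, so Lemma \ref{lem:count} applies. Letting $\epsilon\to0$ gives $\mu(E)=0$. This proves the first part.

For $|\xi|<1/L$ the integrand in \eqref{eq:volume} is $\dim\cH_z$. Hence $\int_\Sigma\dim\cH_z\,\dd\sigma_n$ is finite. With Lemma \ref{lem:rect}, this proves the second part and the finiteness of $\dim\cH_z$. If $s(z,\xi_0)$ has a kernel for some non-zero $\xi_0\in T_z$, then $s(z,t\xi_0+\xi)$ has an eigenvalue in $(-1,1)$ for all real $t$ and all $|\xi|<1/L$. The inner integral in \eqref{eq:volume} is then infinite, so this happens only on a null set. The divisibility follows from (R4).
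\end{proof}

\begin{corollary}\label{cor:orient}
Suppose that $n$ is an integer and the triple is orientable, in the sense that some invertible operator (the chirality, or the identity) is a finite sum of terms
\begin{equation}
f(x)\sum_{\tau\in S_n}\operatorname{sgn}(\tau)\,[D,x_{a_{\tau(1)}}]\cdots[D,x_{a_{\tau(n)}}].
\end{equation}
Then $\Sigma$ has full measure. Thus $\cH$ is the space of square-integrable sections of a measurable bundle of finite-dimensional spaces over an $n$-rectifiable set of finite volume, and $D$ has an elliptic symbol.
\end{corollary}

\begin{proof}
If $\dim T_z<n$, any $n$ of the $s_a(z)$ are linearly dependent, and every term vanishes at $z$.
\end{proof}

In the setting of \cite{Connes}, this applies to any finite set of self-adjoint elements of the algebra that includes the real and imaginary parts of those in the orientation cycle. The axioms of regularity, finiteness and absolute continuity are not used.

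\begin{example}\label{ex:gasket}
The Weyl bound alone does not force $n$ to be an integer. The spectral triple for the Sierpi\'nski gasket in \cite{CIL} is a direct sum of Dirac operators on circles. It satisfies the first-order condition and has exponent $\log3/\log2$. Its spectral measure is carried by countably many curves, and $\Sigma$ is empty.
\end{example}

\section{Fuzzy spaces}\label{sec:fuzzy}

Fix anti-Hermitian $p\times p$ matrices $\gamma^1,\ldots,\gamma^d$ with $\gamma^a\gamma^b+\gamma^b\gamma^a=-2\delta^{ab}$. The Hilbert space of a fuzzy space is $\cH_N=\C^p\otimes M_N(\C)$, where matrices have the inner product $N^{-1}\tr(\psi^*\eta)$. Left and right multiplication by a matrix $Y$ are written $Y^L$ and $Y^R$. Given Hermitian matrices $X_1,\ldots,X_d$ and a number $\hbar>0$, put
\begin{equation}
\delta_a=\frac1{i\hbar}[X_a,\cdot\,],\qquad\theta_{ab}=\delta_aX_b,\qquad
D_N=\sum_a\gamma^a\otimes\delta_a+A .
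\end{equation}
The $\delta_a$ are skew-adjoint derivations and the $\theta_{ab}$ are Hermitian. The only axioms of a real spectral triple that are needed are that $D_N$ is self-adjoint and satisfies the first-order condition $[[D_N,Y^L],Z^R]=0$ for all matrices $Y$ and $Z$. The counting function of $D_N$ is denoted $\cN_N$.

In what follows $N$ runs through an infinite set of integers. The dependence of $X_a$, $\hbar$ and $A$ on $N$ is suppressed, and all constants are independent of $N$.

\begin{definition}\label{def:fuzzy}
A sequence of fuzzy spaces is \emph{semiclassical} if $\hbar\to0$ and the operator norms of $X_a$, $\theta_{ab}$ and $A$ are bounded. It has \emph{dimension} $n>0$ if
\begin{equation}\label{eq:dimension}
\cN_N(\Lambda)\le C\Lambda^n\quad\text{for all }\Lambda\ge1,\qquad\text{and}\qquad N^2\hbar^n\ge1/C .
\end{equation}
\end{definition}

Since $\|D_N\|=O(1/\hbar)$, the second inequality says that the first is attained, up to a constant, at the top of the spectrum. Suppose that the eigenvalues are ordered by absolute value and $\hbar$ is normalised to be $1/\|D_N\|$. Then both inequalities hold if $1+|\lambda_j|$ lies between two fixed positive multiples of $j^{1/n}$ for all $j$.

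\begin{definition}\label{def:connection}
A semiclassical sequence has \emph{bounded connection} if
\begin{equation}\label{eq:connection}
\|[\delta_a,\delta_b]\psi\|\le C\Bigl(\|\psi\|+\sum_c\|\delta_c\psi\|\Bigr)\quad\text{for all }\psi\in M_N(\C).
\end{equation}
\end{definition}

For an orthonormal frame on a manifold, the corresponding inequality bounds the structure functions of the frame, which are equivalent to the connection coefficients. Since $[\delta_a,\delta_b]=(i\hbar)^{-1}[\theta_{ab},\cdot\,]$, the Leibniz rule shows that \eqref{eq:connection} holds whenever $\theta_{ab}$ is within $O(\hbar)$ of a polynomial in the $X_c$ with bounded degree and coefficients.

The analogue of the Lichnerowicz formula is
\begin{equation}\label{eq:lich}
(D_N-A)^2=-\sum_a\delta_a^2+\sum_{a<b}\gamma^a\gamma^b\otimes[\delta_a,\delta_b].
\end{equation}
For any semiclassical sequence it implies the estimate in operator norm
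\begin{equation}\label{eq:distance}
\hbar^2D_N^2=\sum_a(X_a^L-X_a^R)^2+O(\hbar).
\end{equation}
If the connection is bounded it gives $\sum\|\delta_a\psi\|^2\le\|(D_N-A)\psi\|^2+C\|\psi\|(\|\psi\|+\sum\|\delta_a\psi\|)$, and hence
\begin{equation}\label{eq:elliptic}
\sum_a\|\delta_a\psi\|\le C(\|\psi\|+\|D_N\psi\|),\qquad\psi\in\cH_N .
\end{equation}

\begin{example}\label{ex:torus}
Let $U$ and $V$ be the clock and shift matrices, with $UV=qVU$ and $q=e^{2\pi i/N}$. The square fuzzy torus of \cite{BG} has $d=p=4$,
\begin{equation}
X_1+iX_2=-\tfrac12U,\qquad X_3+iX_4=\tfrac12V,\qquad\hbar=2\sin(\pi/2N),
\end{equation}
and $A$ is a bounded sum of anticommutators. The $\theta_{ab}$ are quadratic polynomials in the $X_c$ with bounded coefficients, so the connection is bounded. The eigenvalues of $-\sum\delta_a^2$ are $\hbar^{-2}(\sin^2(\pi l_1/N)+\sin^2(\pi l_2/N))$, with $l_1,l_2$ integers modulo $N$. By \eqref{eq:elliptic} the sequence has dimension two, and this remains true if $A$ is replaced by $0$. In the same way, the tensor product of $k$ copies of these matrices, with $4k$ gamma matrices, has bounded connection and dimension $2k$.
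\end{example}

\begin{example}\label{ex:point}
Take $A=0$ and add to the matrices of Example \ref{ex:torus} a $1\times1$ block, given by a point $y\in\R^4$ that is not on the torus. On the off-diagonal blocks of $\psi$ one has $\sum\|\delta_a\psi\|\ge\|\psi\|/(C\hbar)$ for large $N$. So the connection is still bounded and the dimension is still two. The new diagonal block gives four zero modes located at $y$, and its Connes distance from the torus is infinite. It makes no contribution to the normalised trace in the limit.
\end{example}

\begin{example}\label{ex:crossing}
Take $A=0$ and form the direct sum of the matrices of Example \ref{ex:torus} and their translates by $(\frac12,0,\frac12,0)$. The limiting coordinates lie on two tori that cross at four points, which is not a submanifold. Nevertheless this semiclassical sequence has dimension two.

To check this, note that on an off-diagonal block the sum in \eqref{eq:distance} is $Y_1+Y_2$, where each term has the eigenvalues $\frac14|q^j-q^l\pm1|^2$. Two unit circles whose centres are a unit distance apart meet transversally, so $\tr e^{-tY_i}\le CN^2/t$ for $0<t\le N^2$. The operator $Y_1$ is diagonal in the matrix units and $Y_2$ in their Fourier transforms, and all overlaps between these two bases have modulus $1/N$. The Golden--Thompson inequality therefore gives $\tr e^{-t(Y_1+Y_2)}\le CN^2/t^2$. Taking $1/t=\hbar^2\Lambda^2+C\hbar$ shows that the block has at most $C(1+\hbar^2\Lambda^4)$ eigenvalues in $[-\Lambda,\Lambda]$. This is at most $C\Lambda^2$ for $1\le\Lambda\le\|D_N\|$.
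\end{example}

\section{The commutative limit}\label{sec:limit}

In this section a semiclassical sequence of dimension $n$ is fixed.

\subsection{The limiting triple}

It is convenient to take all limits along a free ultrafilter. Any countable family of numerical sequences has the same limits along a suitable subsequence, and every subsequence belongs to some ultrafilter. Properties of sequences, such as boundedness, need only hold on a set belonging to the ultrafilter.

Let $\widehat\cH$ be the Hilbert space of bounded sequences $\psi_N\in\cH_N$, modulo those whose norm tends to zero. A bounded sequence of operators defines an operator on $\widehat\cH$, denoted by the same symbol. This respects products and adjoints.

Let $e_j^N$ be an orthonormal basis of eigenvectors of $D_N$, with eigenvalues $\lambda_j^N$ ordered by absolute value. For each $j$ such that $\lambda_j=\lim\lambda_j^N$ is finite, put $e_j=(e_j^N)\in\widehat\cH$. Define $\cH$ to be the closed span of these vectors, $P$ to be the orthogonal projection onto $\cH$, and $D$ to be the self-adjoint operator in $\cH$ with $De_j=\lambda_je_j$. It satisfies \eqref{eq:weyl}, and so has compact resolvent.

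\begin{lemma}\label{lem:energy}
If the sequences $\psi_N$ and $D_N\psi_N$ are bounded, then $\psi=(\psi_N)$ lies in $\dom D$ and $D\psi=P(D_N\psi_N)$.
\end{lemma}

\begin{proof}
The component of $\psi_N$ with eigenvalues outside $[-\Lambda,\Lambda]$ has norm at most $C/\Lambda$. The other component involves at most $C\Lambda^n$ eigenvectors, with bounded eigenvalues, so it defines an element of $\cH$. Hence $\psi\in\cH$. The rest follows from $\langle e_j,(D_N\psi_N)\rangle=\lambda_j\langle e_j,\psi\rangle$.
\end{proof}

\begin{lemma}\label{lem:limit}
The operators $X_a^L$ and $X_a^R$ preserve $\cH$ and have the same restriction $x_a$ to it. These restrictions and $D$ form a commutative triple, with
\begin{equation}\label{eq:symbol}
s_b=i\sum_aP\gamma^a\theta_{ab}^LP .
\end{equation}
\end{lemma}

\begin{proof}
The commutator
\begin{equation}
[D_N,X_b^L]=\sum_a\gamma^a\theta_{ab}^L+[A,X_b^L]
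\end{equation}
is bounded. By Lemma \ref{lem:energy}, $X_b^L$ maps finite combinations of the $e_j$ into $\dom D$, so it preserves $\cH$. On these vectors $[D,x_b]=P[D_N,X_b^L]P$, and this extends to $\dom D$ because $D$ is closed.

Equation \eqref{eq:distance} shows that $X_a^Le_j=X_a^Re_j$. So the two operators agree on $\cH$, and both commute with $P$. The $x_a$ commute with each other because left and right multiplications commute. They commute with $[D,x_b]$ because $X_a^R$ commutes with $[D_N,X_b^L]$, by the first-order condition.

It remains to show that $A$ does not contribute to the symbol. Let $A'$ be the average of $u^LA(u^L)^{-1}$ over the unitary matrices $u$, and put $A''=A-A'$. Both are bounded sequences. The operator $A'$ commutes with the left action, and by the first-order condition $A''$ commutes with the right action. Therefore
\begin{equation}
P[A,X_b^L]P=P[A'',X_b^L]P=P[A'',X_b^R]P=0 .\qedhere
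\end{equation}
\end{proof}

\subsection{The top of the spectrum}

For a unit spinor $v\in\C^p$, the vector $\Omega_v=(v\otimes1)$ lies in $\dom D$ by Lemma \ref{lem:energy}. Its spectral measure $\nu$ does not depend on $v$. It is the limiting distribution of the coordinates: for any polynomial $f$, with the factors in any order,
\begin{equation}\label{eq:nu}
\lim\frac1N\tr f(X)=\int f\,\dd\nu .
\end{equation}

The next lemma excludes the behaviour seen in Example \ref{ex:gasket}. It uses the part of the spectrum that is lost in passing to $D$.

\begin{lemma}\label{lem:top}
$I_\nu(\rho)\le C\rho^n$ for all $\rho>0$.
\end{lemma}

\begin{proof}
The normalised trace of $Y^LZ^R$ on $\cH_N$ is the product of the normalised traces of $Y$ and $Z$. So \eqref{eq:distance} and \eqref{eq:nu} give, for every integer $j\ge0$,
\begin{equation}
\lim\frac1{pN^2}\tr(\hbar D_N)^{2j}=\iint|y-z|^{2j}\,\dd\nu(y)\,\dd\nu(z).
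\end{equation}
Thus the distribution of the eigenvalues of $\hbar|D_N|$ converges weakly to the distribution of $|y-z|$ under $\nu\times\nu$. Using both inequalities in \eqref{eq:dimension},
\begin{equation}
I_\nu(\rho)\le\lim\frac{\cN_N(\rho/\hbar)}{pN^2}\le\lim\frac{C\rho^n}{N^2\hbar^n}\le C\rho^n .\qedhere
\end{equation}
\end{proof}

\begin{theorem}\label{thm:fuzzy}
If a semiclassical sequence of fuzzy spaces has dimension $n>0$, then $n$ is an integer. Along a subsequence, the eigenvalues of $D_N$ converge with multiplicity, and those that stay bounded converge to the eigenvalues of a commutative triple $(x,\cH,D)$. Its regular set $\Sigma$ is $n$-rectifiable, with $0<\sigma_n(\Sigma)<\infty$, and there is a probability density $\phi$ on $\Sigma$ such that
\begin{equation}
\frac1N\tr f(X)\to\int_\Sigma f\phi\,\dd\sigma_n
\end{equation}
for every polynomial $f$. Almost everywhere on $\Sigma$, the fibre of $\cH$ has finite dimension divisible by $2^{\lfloor n/2\rfloor}$ and the symbol of $D$ is elliptic. The inequality \eqref{eq:volume} holds.
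\end{theorem}

\begin{proof}
By Lemma \ref{lem:limit}, Theorem \ref{thm:comm} applies to the limit. The spectral measure $\nu$ is absolutely continuous with respect to $\mu$. By Lemma \ref{lem:top} and the first part of Theorem \ref{thm:comm}, it is carried by $\Sigma$. So $\mu(\Sigma)>0$, and the remaining parts of that theorem and Lemma \ref{lem:volume} give the conclusions.
\end{proof}

\section{Fuzzy spaces with bounded connection}\label{sec:manifold}

Example \ref{ex:crossing} shows that a further hypothesis is needed to obtain a submanifold. In this section it is assumed that the sequence of Section \ref{sec:limit} also satisfies \eqref{eq:connection}.

\subsection{The Poisson tensor}

\begin{lemma}\label{lem:theta}
There is a bounded Lipschitz function $\Theta$ on $\R^d$, with values in the real antisymmetric matrices, such that $\theta_{ab}^L\psi=\Theta_{ab}(x)\psi$ for all $\psi\in\cH$. The gamma matrices preserve $\cH$, and
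\begin{equation}\label{eq:clifford}
s(z,\xi)=i\sum_{a,b}\gamma^a\Theta_{ab}(z)\xi_b .
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be in the support of $\mu$. The lowest eigenvalue of $\sum(X_a-z_a)^2$ tends to zero, so there are unit vectors $w\in\C^N$ with $(X_a-z_a)w\to0$ for every $a$. Define $\Theta_{ab}(z)=\lim\langle w,\theta_{ab}w\rangle$. The inequality \eqref{eq:connection} can be written
\begin{equation}
\|[\theta_{ab},\psi]\|\le C\Bigl(\hbar\|\psi\|+\sum_c\|[X_c,\psi]\|\Bigr).
\end{equation}
Apply this, with the unnormalised Hilbert--Schmidt norm, to the rank-one matrix $\psi=uw^*$, where $u\in\C^N$ is arbitrary. Since $[\theta_{ab},\psi]w=\theta_{ab}u-\langle w,\theta_{ab}w\rangle u$, the result is
\begin{equation}\label{eq:column}
|(\theta_{ab}-\Theta_{ab}(z))u|\le C\sum_c|(X_c-z_c)u|+o(1)|u|,
\end{equation}
uniformly in $u$. Taking for $u$ the vectors chosen for a second point $z'$ shows that $|\Theta_{ab}(z')-\Theta_{ab}(z)|\le C|z'-z|$. So $\Theta$ has a bounded Lipschitz extension to $\R^d$. Applying \eqref{eq:column} to each column of a matrix gives
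\begin{equation}\label{eq:local}
\|(\theta_{ab}^L-\Theta_{ab}(z))\psi\|\le C\sum_c\|(x_c-z_c)\psi\|,\qquad\psi\in\cH .
\end{equation}

Partition the support of $\mu$ into finitely many Borel sets $Q_j$ of diameter at most $\epsilon$, choose $z_j\in Q_j$, and put $\psi_j=1_{Q_j}(x)\psi$. On $\widehat\cH$ the operators $X_c^R$ commute with each other and with $\theta_{ab}^L$. The vector $(\theta_{ab}^L-\Theta_{ab}(z_j))\psi_j$ therefore lies in the range of $1_{Q_j}(X^R)$, and these vectors are orthogonal. By \eqref{eq:local} their sum has norm at most $C\epsilon\|\psi\|$. Letting $\epsilon\to0$ proves the first statement.

By \eqref{eq:elliptic}, $\|D_N\gamma^a\psi\|\le C(\|\psi\|+\|D_N\psi\|)$ on $\cH_N$. So $\gamma^a$ preserves $\cH$, by Lemma \ref{lem:energy}. It commutes with the $x_b$, and \eqref{eq:clifford} follows from \eqref{eq:symbol}.
\end{proof}

It follows that $s(z,\xi)^2=|\Theta(z)\xi|^2$, so $T_z$ is the image of $\Theta(z)$. An antisymmetric matrix has even rank. Hence $n$ is even, say $n=2k$.

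Define the Lipschitz vector fields $v_a=\sum_b\Theta_{ab}\partial_b$. For a polynomial $f$, the Leibniz rule expresses $\delta_af(X)$ as a sum of products of the $X_c$ and $\theta_{ab}$. So Lemma \ref{lem:theta} gives
\begin{equation}\label{eq:derivative}
\bigl(v\otimes\delta_af(X)\bigr)=(v_af)(x)\,\Omega_v
\end{equation}
in $\widehat\cH$. The trace of a commutator vanishes, and the Jacobi identity for matrices says that the cyclic sum of $\delta_a\theta_{bc}$ is zero. These two facts give
\begin{equation}\label{eq:invariant}
\int v_af\,\dd\nu=0,\qquad
\int\bigl(\Theta_{bc}\,v_af+\Theta_{ca}\,v_bf+\Theta_{ab}\,v_cf\bigr)\,\dd\nu=0 .
\end{equation}
Also, \eqref{eq:derivative} and Lemma \ref{lem:energy} give
\begin{equation}\label{eq:form}
\|Df(x)\Omega_v\|^2\le C\int\Bigl(|f|^2+\sum_a|v_af|^2\Bigr)\dd\nu .
\end{equation}
Both \eqref{eq:invariant} and \eqref{eq:form} extend to $C^1$ functions by approximation. The first identity in \eqref{eq:invariant} says that $\nu$ is a stationary solution of the continuity equation for $v_a$. For a bounded Lipschitz field the solution with given initial data is unique and is given by the flow \cite[Section 8.1]{AGS}. So the flow $\varphi^a_t$ of $v_a$ preserves $\nu$.

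\subsection{The manifold}

Let $Z$ be the support of $\nu$. The rank of $\Theta$ is $n$ at $\nu$-almost every point, and hence is at most $n$ on $Z$. Regard $\Theta$ as a bivector and put
\begin{equation}
\Pf=|\Theta^{\wedge k}|/k!,\qquad M=\{z\in Z:\Pf(z)>0\}.
\end{equation}
The function $\Pf$ is Lipschitz. On $Z$ it is the square root of the product of the $n$ largest singular values of $\Theta$. The set $M$ is open in $Z$, and $\nu(M)=1$.

\begin{lemma}\label{lem:manifold}
The set $M$ is an $n$-dimensional $C^{1,1}$ submanifold whose tangent space is the image of $\Theta$. On $M$ the tensor $\Theta$ is the inverse of a locally Lipschitz symplectic form, and
\begin{equation}\label{eq:liouville}
\nu=\kappa\,\Pf^{-1}\sigma_n,\qquad|v_a\log\Pf|\le C,
\end{equation}
with $\kappa$ positive and locally constant.
\end{lemma}

\begin{proof}
Let $z_0\in M$, and number the fields so that $v_1,\ldots,v_n$ form a basis of the image $W$ of $\Theta(z_0)$. Near $z_0$ their span is the graph of a linear map $F(z)\colon W\to W^\perp$ that is Lipschitz in $z$. At points of $Z$ this span is the image of $\Theta$.

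For $z\in Z$ near $z_0$ and $t$ in a small cube in $\R^n$, put
\begin{equation}
\Xi_z(t)=\varphi^1_{t_1}\circ\cdots\circ\varphi^n_{t_n}(z)\in Z .
\end{equation}
The difference $\Xi_z(t)-\sum t_av_a(z_0)$ has a small Lipschitz constant in $t$. So the image of $\Xi_z$ contains the graph $\Gamma_z\ni z$ of a Lipschitz function $f_z\colon\Delta\to W^\perp$, where $\Delta$ is a fixed disc in $W$ centred at the projection of $z_0$.

The flows preserve $\nu$, which is carried by $\Sigma$. By Fubini's theorem, for $\nu$-almost every $z$ the graph $\Gamma_z$ lies in $\Sigma$ up to a $\sigma_n$-null set. Consider only such points $z$. The tangent planes of $\Gamma_z$ agree almost everywhere with those of $\Sigma$, so
\begin{equation}
\dd f_z(y)=F(y,f_z(y))
\end{equation}
almost everywhere. The right-hand side is Lipschitz, so $f_z$ is $C^{1,1}$ and the equation holds everywhere. By uniqueness for ordinary differential equations along segments of $\Delta$, two such graphs are equal or disjoint. Each has volume at least that of $\Delta$, and $\sigma_n(\Sigma)$ is finite. So there are only finitely many of them. Their union is closed over $\Delta$ and contains $\nu$-almost every point near $z_0$, and so it contains every point of $Z$ near $z_0$. Thus $Z$ is a single graph in a neighbourhood of $z_0$.

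By mollifying in these charts, \eqref{eq:invariant} and \eqref{eq:form} extend to Lipschitz functions with compact support in $M$, taken to be zero on the rest of $Z$. The density $\phi$ of $\nu$ satisfies $\dv_M(\phi v_a)=0$. The coordinate vector fields of a chart are combinations of the $v_a$ with Lipschitz coefficients. Hence in a chart the distributional derivatives of $\phi$ are bounded functions times $\phi$. It follows that $\phi$ is locally Lipschitz and, since $M\subset Z$, positive.

Integrating the second identity in \eqref{eq:invariant} by parts now gives
\begin{equation}
v_a\Theta_{bc}+v_b\Theta_{ca}+v_c\Theta_{ab}=0
\end{equation}
almost everywhere on $M$. This is the Jacobi identity for the coordinate functions, whose differentials span the cotangent space. So the 2-form $\omega$ inverse to $\Theta$ is closed. The $v_a$ are Hamiltonian, and therefore preserve the Liouville measure $|\omega^k|/k!=\Pf^{-1}\sigma_n$. Since they also preserve $\nu$, they annihilate the ratio $\kappa=\phi\Pf$, which is thus locally constant. Finally, $\dv_M(\Pf^{-1}v_a)=0$ means that $v_a\log\Pf=\dv_Mv_a$. This is bounded by $n$ times the Lipschitz constant of $v_a$.
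\end{proof}

It remains to rule out ends of $M$ along which $\Theta$ degenerates. The discreteness of the spectrum forces the measure of such an end to decay faster than the geometry allows.

\begin{lemma}\label{lem:compact}
The manifold $M$ is compact, and so $M=Z$.
\end{lemma}

\begin{proof}
The Rayleigh quotient of $f$ is $\int\sum_a|v_af|^2\dd\nu\big/\int|f|^2\dd\nu$. By \eqref{eq:form} and the compactness of the resolvent of $D$, there is no infinite sequence of Lipschitz functions with disjoint compact supports in $M$ and bounded Rayleigh quotients. Applying this to indicator functions shows that $M$ has only finitely many compact components.

Suppose that a component $M_1$ is not compact. The subsets of $M_1$ on which $\Pf\ge\epsilon>0$ are compact, so $\Pf$ takes all sufficiently small positive values on $M_1$. Put
\begin{equation}
m_j=\nu\bigl(M_1\cap\{e^{-j-1}<\Pf\le e^{-j}\}\bigr),\qquad t_j=\sum_{i\ge j}m_i .
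\end{equation}
Let $\chi$ be a Lipschitz function supported in $(-2,1)$ and equal to $1$ on $[-1,0]$. By \eqref{eq:liouville}, the function $\chi(\log\Pf+j)$ on $M_1$ has Rayleigh quotient at most $C(m_{j-1}+m_{j+1})/m_j$. Functions whose indices differ by three or more have disjoint supports. So for every $K$ one has $Km_j\le m_{j-1}+m_{j+1}$ for all large $j$. Summing gives $Kt_j\le2t_{j-1}$. Thus $t_j$ decays faster than any exponential.

On the other hand, let $z\in M_1$. The smallest non-zero singular value of $\Theta(z)$ is at least $\Pf(z)/C$. So there is a fixed $\epsilon>0$ such that, at all points of $Z$ in the closed ball of radius $R=\epsilon\Pf(z)$ about $z$, the rank of $\Theta$ is $n$, the tangent plane makes an angle of at most $1/10$ with the tangent plane at $z$, and $\Pf\le2\Pf(z)$. The intersection of $Z$ with this ball is a compact subset of $M$. Hence any segment of length $R/2$ from $z$ in its tangent plane lifts, under the orthogonal projection, to a path in $M_1$ inside the ball. The part of $M_1$ in the ball therefore has volume at least $R^n/C$. By \eqref{eq:liouville} the density of $\nu$ is bounded below on $M_1$. Choosing $\Pf(z)=e^{-j}/2$ gives $t_j\ge e^{-nj}/C$, which is a contradiction.

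So $M$ is compact. It is dense in $Z$ because $\nu(M)=1$.
\end{proof}

\begin{theorem}\label{thm:manifold}
If a semiclassical sequence of fuzzy spaces has dimension $n>0$ and bounded connection, then $n$ is an even integer and the limit in Theorem \ref{thm:fuzzy} has the following properties.
\begin{enumerate}
\item The limiting distribution $\nu$ of the coordinates is supported on a closed $n$-dimensional $C^{1,1}$ submanifold $M\subset\R^d$, possibly disconnected. This manifold has a Lipschitz symplectic form, and $\nu$ is a locally constant positive multiple of its Liouville measure.
\item The subspace $\cH_M=1_M(x)\cH$ reduces $D$. It is the space of square-integrable sections of a measurable bundle of finite-dimensional Clifford modules on $M$. For $C^1$ functions $f$ and $\psi\in\dom D$,
\begin{equation}\label{eq:dirac}
D(f\psi)=fD\psi+\sum_a\gamma^a(v_af)\,\psi .
\end{equation}
On $M$, the $v_a$ are the Hamiltonian vector fields of the coordinates.
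\item The tensor $\sum_av_a\otimes v_a$ is the inverse of a Lipschitz Riemannian metric $g$ on $M$, and $[D,f]^2=-|\dd f|_g^2$ on $\cH_M$ for real $f$. If $b_n$ is the volume of the unit ball in $\R^n$, then
\begin{equation}\label{eq:sharp}
\liminf_{\Lambda\to\infty}\frac{\cN(\Lambda)}{\Lambda^n}\ge\frac{p\,b_n}{(2\pi)^n}\operatorname{vol}(M,g).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The evenness of $n$ was noted after Lemma \ref{lem:theta}, and the first part is Lemmas \ref{lem:manifold} and \ref{lem:compact}. Equation \eqref{eq:dirac} follows from \eqref{eq:leibniz} and \eqref{eq:clifford}. Since $\Theta$ has rank $n$ on $M$, this set lies in $\Sigma$ up to a $\mu$-null set. So $\mu$ is equivalent to $\sigma_n$ on $M$, and the fibres are finite-dimensional by Theorem \ref{thm:comm}.

Near the compact $C^{1,1}$ manifold $M$, the function $u=\dist(\cdot,M)^2$ is $C^1$. Its gradient is $2(z-z')$, where $z'$ is the point of $M$ nearest to $z$. The field $v_a$ is Lipschitz and is orthogonal to $z-z'$ at $z'$, so $|v_au|\le Cu$. Let $\chi$ be a smooth function of compact support, equal to $1$ near $0$. As $j\to\infty$, the functions $\chi(ju)$ converge to $1_M$, and $v_a\chi(ju)$ converges to zero, in both cases pointwise and boundedly. By \eqref{eq:dirac}, $1_M(x)$ commutes with $D$.

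The $v_a$ span the tangent space of $M$, so they define a metric, and the formula for $[D,f]^2$ follows from \eqref{eq:dirac}. An orthonormal basis of spinors $v$ gives $p$ orthogonal non-zero vectors $\Omega_v(z)$ at almost every $z\in M$, so $\dim\cH_z\ge p$. The set of $\xi\in T_z$ with $|\Theta(z)\xi|<1$ has volume $b_n\Pf^{-2}$, and the volume measure of $g$ is $\Pf^{-2}\sigma_n$. So \eqref{eq:sharp} follows from Lemma \ref{lem:volume}.
\end{proof}

By the third part, Connes' distance formula for the limiting triple on $M$, taken over $C^1$ functions, gives the geodesic distance of $g$. For the square fuzzy torus of Example \ref{ex:torus}, both sides of \eqref{eq:sharp} equal $4\pi$.

\paragraph{The rotating frame} In \cite{BG} the commutative Dirac operator has to be written with a rotating frame, consisting of more vector fields than the dimension of the torus, before it has a fuzzy analogue. Theorem \ref{thm:manifold} shows that this is a general feature. The fields $v_a$ in \eqref{eq:dirac} are Hamiltonian and $M$ is closed, so each $v_a$ vanishes at a maximum of the coordinate $z_a$. Since they span every tangent space, it follows that $d>n$ and that none of them is a non-zero parallel field.

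\end{document}
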